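\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mL}{\mathbb L}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{The Reducts of $\omega$-Categorical Trees and C-relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Jonsson, and Pham proved that the homogeneous binary branching C-relation $(\mL;C)$ has finitely many reducts up to first-order interdefinability, and sorted the endomorphism monoids of its reducts into four categories. We extend both finiteness statements to every structure that is definable in an $\omega$-categorical coloured tree, with arbitrary branching and with or without an order on the branches. Such a structure has finitely many reducts up to first-order interdefinability, and the model-complete cores of its reducts have, up to isomorphism, finitely many endomorphism monoids. In particular, Thomas' conjecture holds for these structures. We also show that $(\mL;C)$ has continuum many reducts up to existential positive interdefinability.
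\end{abstract}

\tableofcontents

\section{Introduction}
All structures in this article are countable and relational. A structure is \emph{homogeneous} if its finite partial isomorphisms extend to automorphisms. It is \emph{$\omega$-categorical} if its automorphism group is \emph{oligomorphic}, that is, has finitely many orbits on $n$-tuples for each $n$. In a finite signature, the first property implies the second.

Trees are a rich source of such structures. The leaves of a rooted tree carry a \emph{C-relation}: $C(z,xy)$ says that the path from the root to $z$ leaves the paths to $x$ and $y$ before these two separate. Unrooted trees give \emph{D-relations} in a similar way; see~\cite{AN} for the axioms. The best known example is the universal homogeneous binary branching C-relation $(\mL;C)$, with its associated D-relation $(\mL;Q)$. Many others arise by changing the branching degrees, colouring the nodes, ordering the branches, naming constants, or nesting one tree inside another.

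A \emph{reduct} of $\Gamma$ is a structure on the same domain whose relations are first-order definable in $\Gamma$ without parameters. Two structures are \emph{first-order interdefinable} if each is a reduct of the other. Restricting the defining formulas gives \emph{existential} and \emph{existential positive} interdefinability. For $\omega$-categorical $\Gamma$, reducts up to first-order interdefinability correspond to the closed permutation groups containing $\Aut(\Gamma)$. Up to existential positive interdefinability they correspond to the closed transformation monoids containing $\Aut(\Gamma)$.

Thomas~\cite{Thomas} conjectured that a homogeneous structure with a finite signature has only finitely many reducts up to first-order interdefinability. Most of the evidence consists of classifications for individual structures, such as $(\mQ;<)$~\cite{Cameron}, its expansion by a constant~\cite{JZ}, the random graph~\cite{Thomas}, and the random partial order~\cite{Poset}. Among trees, Bodirsky, Jonsson, and Pham~\cite{BJP} treated $(\mL;C)$, and Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz~\cite{BBPP} treated the universal binary branching semilinear order. Finiteness is also known for some classes. Simon~\cite{Simon} proved it for primitive $\omega$-categorical NIP structures of thorn rank one. Bodor proved it for the $\omega$-categorical monadically stable structures~\cite{Bodor1}, and then for the larger class $\mathcal S$ of structures whose number of orbits on $n$-element sets has no lower bound of the form $2^n/p(n)$ with $p$ a polynomial~\cite{Bodor2}.

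Endomorphism monoids enter through constraint satisfaction. Every $\omega$-categorical structure is homomorphically equivalent to a \emph{model-complete core}, a structure whose automorphisms are dense in its endomorphisms, and this core is unique up to isomorphism~\cite{Cores}. A structure and its core have the same constraint satisfaction problem. A complexity classification for the reducts of $\Gamma$ therefore usually starts by showing that their cores fall into finitely many categories. For $(\mL;C)$ this is the main theorem of~\cite{BJP}, on which the classification of phylogeny problems in~\cite{Phylo} rests.

\section{Results}\label{sec:results}
The main theorem of~\cite{BJP} says that a reduct of $(\mL;C)$ has the same endomorphisms as $(\mL;C)$ or as $(\mL;Q)$, or has a constant endomorphism, or is homomorphically equivalent to a reduct of $(\mL;=)$. Thus, up to isomorphism, its model-complete core has the endomorphisms of $(\mL;C)$, $(\mL;Q)$, $(\mL;\neq)$, or a one-element structure. We show that a finite list of this kind exists for every $\omega$-categorical tree.

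A \emph{tree} is a non-empty partial order $(T;\le)$ in which any two nodes $x,y$ have a greatest lower bound $x\wedge y$ and every set $\{y:y\le x\}$ is a chain. We allow finitely many unary relations, called \emph{colours}. The \emph{branches} at $u$ are the classes of the equivalence relation $x\wedge y>u$ on $\{x:x>u\}$. A tree is \emph{ordered} if the branches at each node are linearly ordered. These orders are part of the structure: for incomparable $x,y$ we write $x\lhd y$ if, at $x\wedge y$, the branch of $x$ precedes that of $y$.

\begin{definition}
A structure is \emph{tree-like} if, up to isomorphism, its domain is a definable subset of an $\omega$-categorical ordered tree $T$ and its relations are definable in $T$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a tree-like structure.
\begin{enumerate}
\item $\Gamma$ has finitely many reducts up to first-order interdefinability.
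\item There are finitely many model-complete cores $\Theta_1,\dots,\Theta_m$ such that every reduct of $\Gamma$ is homomorphically equivalent to a structure with the same endomorphisms as some $\Theta_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Both conclusions hold for every $\omega$-categorical structure that consists of finitely many unary relations together with a linear order, a semilinear order, a C-relation, a convexly ordered C-relation, or a D-relation.
\end{corollary}

No transitivity, density, or bound on the branching is assumed. The tree-like structures include those of~\cite{BJP,BBPP}, their expansions by finitely many constants, and the whole class $\mathcal S$ (Section~\ref{sec:treelike}). They go well beyond $\mathcal S$: already $(\mQ;<)$ with $k$ dense colours has $k^n$ orbits on $n$-element sets. Unlike~\cite{BJP,BBPP}, we prove finiteness without listing the reducts.

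The categories in Theorem~\ref{thm:main} cannot be refined to a countable list of endomorphism monoids, even for $(\mL;C)$. This contrasts with $(\mL;=)$, for which there is such a list~\cite{BCP}.

\begin{theorem}\label{thm:continuum}
There are $2^{\aleph_0}$ closed monoids of injections that contain $\Aut(\mL;C)$. Hence $(\mL;C)$ has $2^{\aleph_0}$ reducts up to existential positive interdefinability.
\end{theorem}

Moreover, finiteness up to existential interdefinability, which holds for $(\mL;C)$~\cite{BJP}, fails for some $\omega$-categorical C-relations (Example~\ref{ex:existential}).

As in~\cite{BJP}, the proof of Theorem~\ref{thm:main} uses canonical functions, but it never analyses their behaviours case by case. We show that a closed group containing $\Aut(T)$ is determined by canonical functions with a number of constants that is bounded \emph{independently of the group}. The Ramsey theorem needed for this is the following. It was known for linear orders~\cite{DGMR}, and for convexly ordered $(\mL;C)$ it follows from Milliken's theorem~\cite{Milliken}.

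\begin{theorem}\label{thm:ramsey}
The automorphism group of every $\omega$-categorical ordered tree is extremely amenable.
\end{theorem}

Section~\ref{sec:prelim} develops the geometry of groups acting on trees. Section~\ref{sec:groups} proves the finiteness theorem for groups under a Ramsey assumption, which is verified in Section~\ref{sec:ramsey}. Theorems~\ref{thm:main} and~\ref{thm:continuum} are proved in Section~\ref{sec:monoids}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutation groups and canonical functions}
We use without comment that a relation is definable in an $\omega$-categorical structure if and only if it is invariant under all automorphisms, and that interpretations preserve $\omega$-categoricity~\cite{Hodges}.

Let $G\le\Sym(X)$. We write $G_S$ for the pointwise stabilizer of $S\subseteq X$, and $G[U]$ for the group $G_{X\setminus U}$ of elements supported in $U$. A bar over a set of functions denotes its closure in $X^X$ under pointwise convergence. The group $G$ is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This property passes to open subgroups~\cite{BPT}. A function $f\colon X\to X$ is \emph{canonical from $G$ to $K$} if the $K$-orbit of $f(\bar x)$ depends only on the $G$-orbit of the finite tuple $\bar x$.

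\begin{theorem}[{\cite{BPT}, \cite[Theorem 5]{BP}}]\label{thm:can}
Let $X$ be countable and $G,K\le\Sym(X)$, with $G$ extremely amenable and $K$ oligomorphic. For every $f\colon X\to X$, the set $\overline{KfG}$ contains a function that is canonical from $G$ to $K$.
\end{theorem}

\subsection{Tree-like structures}\label{sec:treelike}
A \emph{binary tree} is an ordered tree with at most two branches at each node.

\begin{lemma}\label{lem:binary}
Every $\omega$-categorical ordered tree $T$ is induced on a definable subset of an $\omega$-categorical binary tree $T'$ such that $\Aut(T')\cong\Aut(T)$ as topological groups.
\end{lemma}
\begin{proof}
Directly above each node $u$, insert one new node for each branch at $u$, and arrange these nodes in a chain according to the order of the branches. Attach each branch above its own new node. At a new node, the attached branch precedes the one containing the rest of the chain. Mark the old nodes by a new colour. The resulting binary tree $T'$ is interpretable in $T$, and restriction to $T$ is the required isomorphism.
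\end{proof}

\begin{proposition}\label{prop:examples}
All $\omega$-categorical trees, and all structures in Corollary~\ref{cor:main}, are tree-like.
\end{proposition}
\begin{proof}
Recall that every $\omega$-categorical structure has an $\omega$-categorical expansion by a linear order. Indeed, fix an order on the algebraic closure of $\emptyset$, and consider the finite algebraically closed sets with arbitrary orders extending it. Algebraically closed sets amalgamate disjointly, so these ordered sets amalgamate with respect to order-preserving elementary maps. Their Fra\"iss\'e limit is the required expansion, since algebraic closure is uniformly locally finite. Applying this to a tree together with the interpretable set of its branches, we obtain an $\omega$-categorical ordered tree.

For a semilinear order, the sets $\{z:z\le x\text{ and }z\le y\}$ form an interpretable tree under inclusion, in which the given order is induced on the sets with $x=y$. For a C-relation, the sets $\{z:\neg C(z,xy)\}$ form an interpretable tree under reverse inclusion. Its leaves are the points, and $C(z,xy)$ holds if and only if $z\wedge x<x\wedge y$; see~\cite{AN}. A convex order induces an order on the branches, from which it can be recovered. In each case, the original domain and the unary relations become colours. Finally, a D-relation is definable from any point $c$ and the C-relation $D(cx,yz)$ on the other points, and $c$ can be added to the tree as a new root.
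\end{proof}

Placing trees above a new root shows that tree-like structures are closed under finite disjoint unions and under wreath products with a pure set. They are also closed under reducts. By~\cite{Bodor2}, these operations produce every member of $\mathcal S$ from finite structures and finite covers of $(\mQ;<)$. Such covers split~\cite{Ivanov}, so they are reducts of lexicographic orders $\mQ\times\{1,\dots,k\}$. Hence all members of $\mathcal S$ are tree-like. We will not need this fact.

\subsection{Tree groups and cells}
Let $T$ be a binary tree, and put $\up u=\{x:x\ge u\}$. The relation $\lhd$ is transitive, and its union with $<$ is a linear order. An automorphism that fixes a node preserves each branch at that node. The next definition is an analogue of Tits' independence property~\cite{Tits}.

\begin{definition}
A \emph{tree group} is a closed oligomorphic group $G\le\Aut(T)$ with the following property: if $g\in G$ fixes $u$ and $B$ is a branch at $u$, then the map that equals $g$ on $B$ and the identity elsewhere belongs to $G$.
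\end{definition}

If $T$ is $\omega$-categorical, then $\Aut(T)$ is a tree group. If $G$ is a tree group, then so is $G_S$ for finite $S$. For the rest of this section, $G$ is a tree group.

A \emph{subtree} will always mean a finite, possibly empty, subset of $T$ closed under $\wedge$. The pairwise meets of $n$ nodes form a subtree of size at most $2n$. For $u<v$, the \emph{annulus} $A(u,v)$ is $B\setminus\up v$, where $B$ is the branch at $u$ containing $v$. The complement of a non-empty subtree $S$ is partitioned into the \emph{cells over $S$}. These are the non-empty sets $W$ of the following forms, each with a \emph{boundary} $\partial W$:
\begin{itemize}
\item $T\setminus\up r$, where $r=\min S$, with boundary $\{r\}$;
\item a branch at $u\in S$ that does not meet $S$, with boundary $\{u\}$;
\item $A(u,v)$, where $v$ is a child of $u$ in $S$, with boundary $\{u,v\}$.
\end{itemize}
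The only cell over $\emptyset$ is $T$, with empty boundary.

A cell is convex, and both the cell and its complement are closed under $\wedge$. If a cell $W$ is disjoint from a subtree $S$, then it lies in a single cell over $S$; if also $\partial W\subseteq S$, then it is a cell over $S$. Since boundaries have at most two nodes, $G$ has finitely many orbits on cells.

\begin{lemma}\label{lem:cells}
Let $S$ and $S'$ be subtrees.
\begin{enumerate}
\item $G_S$ is the direct product of the groups $G[W]$ for the cells $W$ over $S$.
\item Let $\varphi\colon S\to S'$ be an order isomorphism such that $(\varphi u,\varphi v)\in G(u,v)$ whenever $v$ equals $u$ or is a child of $u$ in $S$. Then $\varphi$ extends to an element of $G$.
\item Two tuples lie in the same $G$-orbit if all corresponding quadruples of entries do.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of $G_S$ can be restricted within $G$ to each branch at a node $v\in S$, and therefore to $\up v$. Its restriction to a cell is a quotient of such restrictions and the element itself.

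(2) We use induction, the case $|S|\le1$ being clear. Let $v$ be maximal in $S$, with parent $u$. We may assume that $\varphi$ fixes $S\setminus\{v\}$. Take $g\in G$ with $g(u,v)=(u,\varphi v)$, and restrict it to the branch at $u$ containing $v$. This branch contains no other node of $S$.

(3) Apply (2) to the map $x_i\wedge x_j\mapsto y_i\wedge y_j$.
\end{proof}

A function $T\to T$ is \emph{$k$-canonical} (for $G$) if it is canonical from $G_S$ to $G$ for some subtree $S$ with $|S|\le k$.

\begin{lemma}\label{lem:behaviours}
Fix $k$. As $H$ ranges over the closed groups containing $G$, the set of $k$-canonical functions in $\overline H$ takes only finitely many values.
\end{lemma}
\begin{proof}
A function $f$ lies in $\overline H$ if and only if $f(\bar x)\in H\bar x$ for all tuples $\bar x$. Let $f$ be canonical from $G_S$ to $G$. By Lemma~\ref{lem:cells}(3), this condition depends only on $S$ and on the map that $f$ induces from $G_S$-orbits of quadruples to $G$-orbits of quadruples. It is unchanged if $f$ is replaced by $fg$ with $g\in G$. Up to such replacements there are finitely many choices for $S$ and the induced map.
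\end{proof}

\subsection{Uniform chains}
\begin{definition}
A \emph{uniform chain} is a strictly increasing family $(u_q)_{q\in\mQ}$ of nodes such that all pairs $(u_p,u_q)$ with $p<q$ lie in one $G$-orbit. Its \emph{inner cell} is $A(u_0,u_1)$ and its \emph{outer cell} is $A(u_{-1},u_2)$.
\end{definition}

By Lemma~\ref{lem:cells}(2), increasing tuples of the same length from a uniform chain lie in the same orbit.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $F$ be the set of fixed points of $G$, and let $\tau$ be the number of orbits of $G$ on $T$. Every finite $X\subseteq T\setminus F$ is covered by the inner cells of at most $\tau$ uniform chains. These can be chosen so that, for their outer cells $W_j$, the sets $W_j\cup\partial W_j$ are disjoint from each other and from $F$.
\end{lemma}
\begin{proof}
Call a node \emph{linear} if its orbit is a chain. Fixed nodes are linear, and so is every node below a linear node. Moreover,
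\begin{equation}\label{eq:meet}
\text{the meet of two incomparable linear nodes is fixed.}
\end{equation}
Indeed, the meet $m$ is linear, so if it is not fixed then $gm>m$ for some $g\in G$. One of the two nodes, say $y$, is not in the branch at $m$ containing $gm$. Then $gy\ge gm$ is incomparable with $y$, a contradiction.

\medskip\noindent\textbf{Claim.} There is a partition of $T\setminus F$ into $G$-invariant sets $P$ with the following property. For every finite non-empty $Y\subseteq P$ there are $u\in P$ and $g\in G$ such that $u<gu$, $Y\subseteq A(u,gu)$, and $A(g^iu,g^ju)\subseteq P$ for all integers $i<j$.

\medskip
The set $F$ is a subtree. We partition each cell $V$ over $F$ separately; note that $V$ is $G$-invariant. Let $\Pi$ be the set of linear nodes in $V$. By~\eqref{eq:meet} it is a chain. It is downward closed in $V$, and none of its non-empty invariant subsets has an endpoint.

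For $u<v$ in $\Pi$, the annulus $A(u,v)$ contains no fixed node $w$. Otherwise $w\wedge v$ would be fixed, by~\eqref{eq:meet} or because it equals $w$, while lying between $u$ and $v$. Hence $A(u,v)\subseteq V$.

If $x\in V$ is not above all of $\Pi$, then there is a greatest element of $\Pi$ below or equal to $x$, namely $x\wedge v$ for any $v\in\Pi$ with $v\not\le x$. Call it the \emph{foot} of $x$. The convex hulls of the orbits in $\Pi$ partition $\Pi$, since they are the classes of the total preorder ``$gy\le y'$ for some $g\in G$''. For each such hull $J$, take as a part the set $P$ of nodes with foot in $J$. Given $Y$, choose $u<gu$ in $J$ with the feet of all members of $Y$ strictly between them. This has the required property.

The remaining part $P$ consists of the nodes of $V$ above all of $\Pi$. It is closed under $\wedge$. It contains no linear node, so no fixed node lies above a member of $P$. Thus $P$ is upward closed in $T$. Given $Y$, let $y\in P$ be its meet. As $y$ is not linear, $y\lhd g_0y$ for some $g_0\in G$, and the nodes $g_0^iy$ form an infinite antichain. Since $T$ is binary, the meets of distinct members of this antichain include arbitrarily long chains. So there are such meets $m_1<m_2<m_3$ with $m_1$ and $m_3$ in the same orbit. The branch at $m_2$ that avoids $m_3$ contains some $g_0^iy$ and is contained in $A(m_1,m_3)$. Translating by $g_0^{-i}$ gives $u<gu$ in $P$ with $\up y\subseteq A(u,gu)$. This proves the claim.

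\medskip
There are at most $\tau$ parts. For each part $P$ meeting $X$, apply the claim to $Y=X\cap P$. Let $t_k$ be the orbit of $(u,g^ku)$ for $k\ge1$. By Lemma~\ref{lem:cells}(2), $t_{k+l}$ is determined by $t_k$ and $t_l$. These orbits therefore form a finite semigroup, which has an idempotent $t=t_k$. Put $u_i=g^{ki}u$ for $i\in\mathbb Z$. All increasing pairs of these nodes lie in $t$, and $Y\subseteq A(u_0,u_1)$.

Any pair in $t$ can be subdivided into two pairs in $t$, as $(u_0,u_2)$ can. Repeated subdivision extends $(u_i)$ to a dense chain, which is uniform since $t$ is idempotent. Its outer cell and the boundary of that cell lie in $P$.
\end{proof}

\section{Automorphism groups of reducts}\label{sec:groups}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:groups}
An extremely amenable tree group is contained in only finitely many closed subgroups of $\Sym(T)$.
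\end{theorem}

Throughout the section, $G$ is an extremely amenable tree group and $H\le\Sym(T)$ is a closed group containing $G$. The group $H$ need not preserve any part of the tree structure.

\subsection{Open subgroups}
A relation on $T$ is \emph{$H$-definable} if it is invariant under $H_F$ for some finite $F$. These relations are closed under first-order definitions with parameters. For a subtree $S$, let $\cR_S$ be the set of relations that are $H$-definable and $G_S$-invariant. The parameters needed to define a member of $\cR_S$ may lie outside $S$.

Every $H$-definable relation belongs to $\cR_S$ for all sufficiently large $S$. By Lemma~\ref{lem:cells}(1), for a cell $W$ with $\partial W\subseteq S$,
\begin{equation}\label{eq:shrink}
\text{if $R\in\cR_S$ is $G[W]$-invariant, then $R\in\cR_{S\setminus W}$.}
\end{equation}
Let $H^S$ be the automorphism group of $(T;\cR_S)$. We write $\bar x\equiv_S\bar y$ if $\bar x$ and $\bar y$ lie in the same $H^S$-orbit.

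\begin{lemma}\label{lem:HS}
We have $G_S\le H^S\le H_S$, and the orbits of $H^S$ on tuples belong to $\cR_S$. For every $n$, some open subgroup $O$ of $H$ contains $H^S$ and has the same orbits on $T^n$.
\end{lemma}
\begin{proof}
The first inclusion is clear. The second holds because $\cR_S$ contains all $H$-orbits of tuples and all singletons from $S$. As $H^S$ is oligomorphic, its orbits are definable in $(T;\cR_S)$, so they belong to $\cR_S$. Let $O$ consist of the elements of $H$ that preserve each of the finitely many $H^S$-orbits on $T^n$.
\end{proof}

Conjugating by an element of $H$ may scatter a subtree arbitrarily. Nevertheless, the number of constants needed for an open subgroup remains bounded.

\begin{lemma}\label{lem:support}
Let $O$ be an open subgroup of $H$ containing $G_S$, and let $\tau$ be the number of orbits of $G_S$ on $T$. For every $h\in H$ there is a subtree $S'$ with $|S'|\le4\tau$ and $G_{S'}\le hOh^{-1}$.
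\end{lemma}
\begin{proof}
As $O'=hOh^{-1}$ is open, there is a subtree $S'$ with $G_{S'}\le O'$. Choose one of least size. At least half of its nodes have at most one child in $S'$. Keeping those of a suitable parity of depth, we obtain $t\ge|S'|/4$ such nodes $c_1,\dots,c_t$, none a child of another.

Each $S'\setminus\{c_i\}$ is a subtree. Let $V_i$ be the cell over it that contains $c_i$. This cell consists of $c_i$ and the cells over $S'$ with $c_i$ in their boundary, so the $V_i$ are pairwise disjoint. By Lemma~\ref{lem:cells}(1), $G_{S'\setminus\{c_i\}}=G[V_i]\,G_{S'}$. Minimality of $S'$ gives $G[V_i]\not\le O'$.

Choose a finite $F$ with $H_F\le O$. For every $g\in G_S$ we have $H_{gF}\le O$, and hence $H_{hgF}\le O'$. Therefore $hgF$ meets every $V_i$.

Colour $x\in T$ by $i$ if $hx\in V_i$, and by $0$ if there is no such $i$. Since $G_S$ is extremely amenable, the closure of the $G_S$-orbit of this colouring contains a $G_S$-invariant colouring. So for some $g\in G_S$, the set $gF$ receives at most $\tau$ colours. Thus $t\le\tau$.
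\end{proof}

\subsection{The splitting lemma}
The product decomposition of $G_S$ has a counterpart for $H^S$.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $U$ be a union of cells over $S$. Let $Y$ be the union of the $H^S$-orbits on $T$ that meet $U$, and let $Z=T\setminus Y$.
\begin{enumerate}
\item For all tuples $\bar a$ from $U$ and $\bar y$ from $Y$, some element of $H^S$ fixes $\bar a$ and maps $\bar y$ into $U$.
\item $H^S=H^S[Y]\times H^S[Z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a tuple $\bar a$ from $U$ and any tuple $\bar x$, consider the $H$-definable relation
\[
R(\bar a,\bar x)=\{\bar x':(\bar a,\bar x')\equiv_S(\bar a,\bar x)\}.
\]
If all its tuples have all their entries outside $U$, then it belongs to $\cR_S$. Indeed, for a cell $W$ over $S$, the group $G[W]$ fixes each tuple of the relation if $W\subseteq U$, and fixes $\bar a$ otherwise. In this situation $R(\bar a,\bar x)$ is therefore the entire $H^S$-orbit of $\bar x$.

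(1) It follows that $R(\bar a,y)$ meets $U$ for every $y\in Y$. We can thus move the entries of $\bar y$ into $U$ one at a time, adding each to $\bar a$ once it has been moved.

(2) Let $\bar y$ be from $Y$ and let $\bar z\equiv_S\bar z'$ be from $Z$. We claim that $(\bar y,\bar z)\equiv_S(\bar y,\bar z')$. By (1) we may assume that $\bar y$ is from $U$. Then $R(\bar y,\bar z)$ consists of tuples from $Z$, so it is the orbit of $\bar z$, and the claim follows. Hence, for $h\in H^S$, the permutation that equals $h$ on $Z$ and the identity on $Y$ preserves all $H^S$-orbits of tuples. It belongs to $H^S$ because this group is closed.
\end{proof}

\subsection{The localization lemma}
We show next that, after adding boundedly many constants, tuples in the inner cell of a uniform chain can be moved without moving anything outside the outer cell. The bound comes from the following observation. Let $\cB(H)$ be the Boolean algebra of $H$-definable subsets of $T$.

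\begin{lemma}\label{lem:algebras}
As $H$ varies, $\cB(H)$ takes only finitely many values.
\end{lemma}
\begin{proof}
Call a set \emph{basic} if it is a singleton or an orbit of $G[W]$ on a cell $W$. A basic set is determined by at most three nodes, so $G$ has finitely many orbits on pairs of basic sets. Say that such a pair $(P,P')$ is \emph{separated} if some $D_{P,P'}\in\cB(H)$ contains $P$ and is disjoint from $P'$. The set of separated pairs is $G$-invariant, so there are finitely many possibilities for it.

This set determines $\cB(H)$. To see this, let $D$ be $G_S$-invariant for a subtree $S$. The $G_S$-orbits on $T$ are basic. If $D\in\cB(H)$, then all pairs of $G_S$-orbits $P\subseteq D$ and $P'\subseteq T\setminus D$ are separated. Conversely, if they are all separated, then $D=\bigcup_P\bigcap_{P'}D_{P,P'}\in\cB(H)$.
\end{proof}

For the rest of this subsection, $(u_q)$ is a uniform chain with inner cell $A$ and outer cell $W$. We write $A_{p,q}$ for $A(u_p,u_q)$.

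\begin{definition}
A node of $A$ is \emph{confined} if it lies in a $G[A]$-invariant member of $\cB(H)$ that is contained in $W$. The other nodes of $A$ are \emph{free}. A \emph{guard} for the chain is a subtree $S$ with
\[
\partial A\cup\partial W\subseteq S\subseteq(W\cup\partial W)\setminus A
\]
such that every confined node lies in a subset of $W$ belonging to $\cR_S$.
\end{definition}

\begin{lemma}\label{lem:guard}
There is a number $\gamma$, depending only on $G$, such that every uniform chain has a guard of size at most $\gamma$.
\end{lemma}
\begin{proof}
As $G[A]$ has finitely many orbits on $A$, a single $G[A]$-invariant set $D\in\cB(H)$ with $D\subseteq W$ contains all confined nodes. Take $S\supseteq\partial A\cup\partial W$ with $D\in\cR_S$. By~\eqref{eq:shrink}, we may delete from $S$ all nodes in $A$ and all nodes in the cells over $\partial W$ other than $W$. This leaves a guard. The least size of a guard depends only on $\cB(H)$ and the $G$-orbit of $(u_{-1},u_0,u_1,u_2)$. Now use Lemma~\ref{lem:algebras}.
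\end{proof}

Let $\bar b$ be a tuple from $A$. A \emph{copy of $\bar b$ in $A_{p,q}$} is a tuple $\bar b^*$ such that $(u_p,u_q,\bar b^*)$ lies in the $G$-orbit of $(u_0,u_1,\bar b)$. Any two copies in $A_{p,q}$ lie in the same orbit of $G[A_{p,q}]$.

\begin{lemma}\label{lem:nojump}
Let $\bar b$ be a tuple of free nodes, with copies $\bar b_1$ in $A_{p,q}$ and $\bar b_2$ in $A_{p',q'}$. Let $R$ be an $H$-definable relation that is invariant under $G[A_{p,q}]$ and $G[A_{p',q'}]$. Then $\bar b_1\in R$ if and only if $\bar b_2\in R$.
\end{lemma}
\begin{proof}
Choose $r<p,p'$ and $s>q,q'$. By Lemma~\ref{lem:cells}, there are $g\in G[A_{r,s}]$ and $g'\in G$ with
\[
g(u_{p'},u_{q'},\bar b_2)=(u_p,u_q,\bar b_1),\qquad
g'(u_r,u_p,u_q,u_s,\bar b_1)=(u_{-1},u_0,u_1,u_2,\bar b).
\]
Let $R^*=g'(R\mathbin{\triangle}gR)$. We have to show that $\bar b\notin R^*$. This relation is $H$-definable and $G[A]$-invariant. Since $g$ is supported in $A_{r,s}$, every tuple in $R^*$ has an entry in $W$.

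By~\eqref{eq:shrink}, $R^*\in\cR_S$ for a subtree $S\supseteq\partial A\cup\partial W$ disjoint from $A$. The $H^S$-orbit of an entry of $\bar b$ is $H$-definable, $G[A]$-invariant, and disjoint from $S$. Since the entry is free, this orbit meets $U=T\setminus(W\cup S)$, which is a union of cells over $S$. By Lemma~\ref{lem:split}(1), $H^S$ moves $\bar b$ entirely outside $W$. As $H^S$ preserves $R^*$, we get $\bar b\notin R^*$.
\end{proof}

The next proof is modelled on the definability and stationarity of generically stable types; compare~\cite{HP}.

\begin{lemma}\label{lem:stationary}
Suppose that $A$ is a cell over $S$, and let $\bar b\equiv_S\bar b'$ be tuples of free nodes. Then $(\bar b,\bar c)\equiv_S(\bar b',\bar c)$ for every tuple $\bar c$ from $T\setminus A$.
\end{lemma}
\begin{proof}
Call $A_{p,q}$ \emph{clear} for a tuple $\bar x$ if it contains no entry of $\bar x$ and no node of $S$. Let $R\in\cR_S$ have arity $|\bar b|+n$, and let $\bar x\in T^n$. By Lemma~\ref{lem:nojump}, the truth value of $R(\bar b^*,\bar x)$ is the same for all copies $\bar b^*$ of $\bar b$ in annuli that are clear for $\bar x$. Let $d_{\bar b}R$ be the set of those $\bar x$ for which it is true.

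Take $m>2n$ pairwise disjoint annuli $B_1,\dots,B_m$ of the chain that avoid $S$, and a copy $\bar b_i$ of $\bar b$ in each $B_i$. At most $n$ of these annuli fail to be clear for $\bar x$. Hence
\begin{equation}\label{eq:majority}
\bar x\in d_{\bar b}R\iff R(\bar b_i,\bar x)\text{ holds for more than half of the indices }i.
\end{equation}
Thus $d_{\bar b}R$ is $H$-definable. Choosing all $B_i$ disjoint from $A$ shows that it is $G[A]$-invariant. Choosing them inside $A$ shows that it is $G[V]$-invariant for each of the other cells $V$ over $S$. So $d_{\bar b}R\in\cR_S$. In particular, if $\bar b^*$ is a copy of $\bar b$ in an annulus that is clear for both $\bar x$ and $\bar x'$, then
\begin{equation}\label{eq:extend}
\bar x\equiv_S\bar x'\ \Longrightarrow\ (\bar b^*,\bar x)\equiv_S(\bar b^*,\bar x').
\end{equation}
The same statements hold for $\bar b'$.

Now let $R$ be the $H^S$-orbit of $(\bar b,\bar c)$. Choose $B_i$ and $\bar b_i$ as above, and copies $\bar b_i'$ of $\bar b'$ in $B_i$. Lemma~\ref{lem:nojump} gives $\bar b_j\equiv_S\bar b\equiv_S\bar b'\equiv_S\bar b_j'$ for each $j$. Starting from this equivalence and applying~\eqref{eq:extend} $m-1$ times, we obtain
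\[
(\bar b_1',\dots,\bar b_{j-1}',\bar b_j,\bar b_{j+1},\dots,\bar b_m)
\equiv_S
(\bar b_1',\dots,\bar b_{j-1}',\bar b_j',\bar b_{j+1},\dots,\bar b_m).
\]
So some $h\in H^S$ maps $\bar b_i$ to $\bar b_i'$ for all $i$. By~\eqref{eq:majority}, $h$ maps $d_{\bar b}R$ onto $d_{\bar b'}R$. But $h$ preserves $d_{\bar b}R\in\cR_S$, so the two relations are equal. As $A$ is clear for $\bar c$, it follows that $R(\bar b',\bar c)$ holds.
\end{proof}

\begin{lemma}[Localization Lemma]\label{lem:local}
Let $S$ be a subtree that contains a guard and is disjoint from $A$. If $\bar x\equiv_S\bar x'$ are tuples from $A$, then they lie in the same orbit of $H[W]$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} to $U=T\setminus(W\cup S)$, obtaining $Y$ and $Z$. Since $S$ contains a guard, all confined nodes lie in $Z$. Since $Z\subseteq W\cup S$ and $H^S$ fixes $S$, we have $H^S[Z]\le H[W]$. By Lemma~\ref{lem:split}(2), an element of $H^S[Z]$ maps the entries of $\bar x$ in $Z$ to the corresponding entries of $\bar x'$.

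The remaining entries lie in $E=A\cap Y$, which consists of free nodes. On tuples from $E$, the relation $\equiv_S$ is a back-and-forth system. Indeed, suppose that $h\in H^S$ maps $\bar b$ to $\bar b'$, both from $E$, and let $y\in E$. By Lemma~\ref{lem:split}(1), applied to the cell $A$, we can move $hy$ into $A$ while fixing $\bar b'$. The resulting node lies in $E$, since $Y$ is $H^S$-invariant.

So there is a permutation $\pi$ of $E$ that keeps every tuple in its $H^S$-orbit and maps the remaining entries of $\bar x$ to those of $\bar x'$. Extend $\pi$ by the identity to $T$. Let $\bar b$ be from $E$ and $\bar c$ from $T\setminus A$. By Lemma~\ref{lem:stationary}, some element of $H^S$ maps $(\bar b,\bar c)$ to $(\pi\bar b,\bar c)$. By Lemma~\ref{lem:split}(2), it can be chosen to fix $Z$, and hence $A\setminus E$, pointwise. Thus $\pi$ agrees with an element of $H^S$ on every finite set, and $\pi\in H[E]\le H[W]$.
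\end{proof}

\subsection{Finiteness}
We can now reduce the orbits of $H$ on $n$-tuples to orbits on shorter tuples inside cells.

\begin{proposition}\label{prop:reduce}
There is a number $k$, depending only on $G$, with the following property. Let $n\ge1$, and let $\bar x,\bar y\in T^n$ lie in the same $H$-orbit. Then there are $k$-canonical functions $e,f\in\overline H$ and pairwise disjoint cells $W_1,\dots,W_l$ such that
\begin{enumerate}
\item each $W_j$ contains no fixed point of $G$ and fewer than $n$ entries of $e(\bar x)$, and
\item an element of $H[W_1]\times\dots\times H[W_l]$ maps $e(\bar x)$ to $ef(\bar y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be the set of fixed points of $G_{\{x_1\}}$. Apply Lemma~\ref{lem:cover} to this group and to the entries of $\bar x$ outside $F$. We obtain chains with inner cells $A_1,\dots,A_l$ and outer cells $W_1,\dots,W_l$. They are also uniform for $G$. Choose a guard of size at most $\gamma$ for each chain, and let $S$ be the subtree generated by $F$ and these guards. Its size is bounded in terms of $G$ alone. The complement of $A_j$ is closed under $\wedge$ and contains $F$ and all the guards, so $S\cap A_j=\emptyset$.

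\medskip\noindent\emph{The function $f$.}
Choose $h\in H$ with $h\bar x=\bar y$. Take $O$ as in Lemma~\ref{lem:HS} and $S'$ as in Lemma~\ref{lem:support}. The size of $S'$ is again bounded in terms of $G$ alone. By Theorem~\ref{thm:can}, there is an $f\in\overline{G_Sh^{-1}G_{S'}}$ that is canonical from $G_{S'}$ to $G_S$. Since $G_Sh^{-1}G_{S'}\subseteq Oh^{-1}$, we have $f(\bar y)\in O\bar x$. Hence $f(\bar y)\equiv_S\bar x$.

\medskip\noindent\emph{The function $e$.}
Let $Y_j$ be the union of the $H^S$-orbits that meet $A_j$ but none of $A_1,\dots,A_{j-1}$. Given a finite set, Lemma~\ref{lem:split} allows us to move into $A_j$ all of its nodes whose orbits meet $A_j$, while fixing its other nodes. Doing this for $j=l,l-1,\dots,1$ gives an element of $H^S$ that, for every $j$, maps the nodes of the set lying in $Y_j$ into $A_j$.

The oligomorphic group $G_S$ preserves all $Y_j$ and $A_j$. K\"onig's lemma, applied to the $G_S$-orbits of the images of initial segments of an enumeration of $T$, therefore gives an $e\in\overline{H^S}$ with $e(Y_j)\subseteq A_j$ for all $j$. By Theorem~\ref{thm:can}, we may take $e$ canonical from $G_S$ to $G_S$.

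\medskip
Now $e(\bar x)\equiv_S ef(\bar y)$. In each coordinate, these tuples either have the same entry in $F$ or have entries in the same $A_j$. Lemma~\ref{lem:local}, applied to each chain, gives (2). Statement (1) holds because the $W_j$ avoid $F$ and $e(x_1)=x_1\in F$. Finally, let $k$ be a common bound for $|S|$ and $|S'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For a cell $V$, the group $G_{\partial V}$ is an extremely amenable tree group. Let $k_V$ be the number that Proposition~\ref{prop:reduce} provides for it. By Lemma~\ref{lem:cells}(1), it is contained in the closed group
\[
H\langle V\rangle=H[V]\times G_{V\cup\partial V}.
\]
Choose representatives of the finitely many $G$-orbits of cells. For each representative $V$, record the set of functions in $\overline{H\langle V\rangle}$ that are $k_V$-canonical for $G_{\partial V}$. By Lemma~\ref{lem:behaviours}, only finitely many records occur as $H$ varies.

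Suppose that $H$ and $K$ have the same record. We show by induction on $n$ that $H[V]$ and $K[V]$ have the same orbits on $V^n$ for every cell $V$. The case $n=0$ is trivial. For $n\ge1$, we may assume that $V$ is a representative. Let $\bar x,\bar y\in V^n$ lie in the same $H[V]$-orbit, and apply Proposition~\ref{prop:reduce} to $G_{\partial V}\le H\langle V\rangle$. The resulting functions $e$ and $f$ also lie in $\overline{K\langle V\rangle}$.

The cells $W_j$ avoid $\partial V$, so each is contained in $V$ or disjoint from it. We may discard the latter, since all our tuples lie in $V$. For the former, $H\langle V\rangle[W_j]=H[W_j]$. By induction, the required move of the fewer than $n$ entries in $W_j$ can be made by an element of $K[W_j]\le K\langle V\rangle$. So $\bar x$, $e(\bar x)$, $ef(\bar y)$, and $\bar y$ lie in one orbit of $K\langle V\rangle$, and hence of $K[V]$. By symmetry, this completes the induction.

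For $V=T$ we conclude that the closed groups $H$ and $K$ have the same orbits on all tuples. Thus $H=K$.
\end{proof}

\section{Ramsey theory for trees}\label{sec:ramsey}
We now prove Theorem~\ref{thm:ramsey}. By Lemma~\ref{lem:binary}, it suffices to consider $G=\Aut(T)$ for an $\omega$-categorical binary tree $T$.

Say that a $G$-set $\Omega$ is \emph{Ramsey} if, for every colouring $\chi$ of $\Omega$ with finitely many colours, the closure of $G\chi$ in the product topology contains a constant colouring. By Kechris, Pestov, and Todorcevic~\cite{KPT}, $G$ is extremely amenable if and only if each of its orbits of finite tuples is Ramsey. By the product Ramsey theorem, if $\Omega_i$ is Ramsey for $G_i$ for $i=1,2$, then $\Omega_1\times\Omega_2$ is Ramsey for $G_1\times G_2$.

\subsection{Cones}
A \emph{cone} is a non-empty subset of $T$ that is upward closed and closed under $\wedge$. Examples are the branches and the sets $\up u$. Two cones are nested or disjoint. For a cone $K$, let $P(K)$ be the set of nodes outside $K$ that lie below some, and hence every, node of $K$. This is a chain, and it is empty only for $K=T$.

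Every automorphism of the tree $K$ extends by the identity to $T$, so we may identify $\Aut(K)$ with $G[K]$. We call $K$ \emph{definable} if its setwise stabilizer $G_{(K)}$ is open. In that case $K$ is itself an $\omega$-categorical binary tree.

\begin{lemma}\label{lem:fusion}
Let $\cO$ be an orbit of cones and $\pi\colon\Omega\to\cO$ a $G$-equivariant map. If $\cO$ is Ramsey for $G$ and each fibre $\pi^{-1}(K)$ is Ramsey for $G[K]$, then $\Omega$ is Ramsey for $G$.
\end{lemma}
\begin{proof}
Given $\chi$, let $\Phi_K$ be the closed set of colourings in the closure of $G\chi$ that are constant on $\pi^{-1}(K)$. List finitely many cones $K_1,\dots,K_m\in\cO$ so that none is contained in a later one. The group $G[K_j]$ stabilizes $K_1,\dots,K_{j-1}$, so it preserves $\Phi_{K_1}\cap\dots\cap\Phi_{K_{j-1}}$. The closure of the $G[K_j]$-orbit of any member of this intersection meets $\Phi_{K_j}$. By induction and compactness, some colouring lies in all $\Phi_K$. It factors through $\pi$, and we can use that $\cO$ is Ramsey.
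\end{proof}

The next proof uses the shift familiar from the Cantor--Bernstein theorem for linear orders. It is here that we need the full automorphism group of $T$.

\begin{lemma}\label{lem:shift}
Let $K,K'\ne T$ be cones in the same orbit. Then some element of $G$ maps $K$ to $K'$ and fixes a non-empty initial segment of $P(K)\cap P(K')$ pointwise.
\end{lemma}
\begin{proof}
The set $P=P(K)\cap P(K')$ is a non-empty initial segment of both chains. It suffices to map $K$ to $K'$ while fixing one node $u\in P$, since the map can then be restricted to $\up u$.

Let $gK=K'$, and choose $w\in P$ with $gw\in P$. If $gw=w$ we are done. Otherwise, exchanging the roles of the cones if necessary, assume that $gw<w$. Put $w_i=g^iw$; these nodes form a decreasing sequence in $P$. By oligomorphy there are $j,p\ge1$ and $\theta\in G$ with $\theta w=w$ and $\theta w_{j+p}=w_j$. Define
\[
(v_0,\dots,v_p)=(w_{j+p},\dots,w_j),\qquad v_{m+p}=\theta v_m.
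\]
Then $v_0<v_1<\dots<w$, and all pairs $(v_m,v_{m+1})$ lie in one orbit. Choose $g_m\in G$ mapping $(v_m,v_{m+1})$ to $(v_{m+1},v_{m+2})$. Let $g'$ equal $g_0$ on $T\setminus\up v_1$, equal $g_m$ on $\up v_m\setminus\up v_{m+1}$ for $m\ge1$, and be the identity on $\bigcap_m\up v_m$.

The map $g'$ is a bijection. It is an automorphism, because a node outside $\up v_m$ is related to all nodes of $\up v_m$ in the same way as to $v_m$. It fixes $K'$ pointwise and maps $v_0=gv_1$ to $v_1$. So $g'g$ maps $K$ to $K'$ and fixes $v_1\in P$.
\end{proof}

\subsection{The Ramsey property}
\begin{proposition}\label{prop:cones}
The orbit $\cO$ of a definable cone $K$ is Ramsey.
\end{proposition}
\begin{proof}
We use induction, simultaneously for all $T$, on the number of orbits of $G_{(K)}$ on $P(K)$. We may assume that $|\cO|>1$.

Suppose first that there is a $G_{(K)}$-invariant cone $K'$ with $K\subsetneq K'\subsetneq T$. It is definable, and it splits $P(K)$ into the two non-empty invariant sets $P(K')$ and $P(K)\cap K'$. By induction, the orbit of $K'$ is Ramsey for $G$, and the orbit of $K$ in the tree $K'$ is Ramsey for $G[K']$. The latter orbit is the fibre over $K'$ of the map $gK\mapsto gK'$. So Lemma~\ref{lem:fusion} applies.

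Now suppose that there is no such $K'$. Then each $G_{(K)}$-orbit on $P(K)$ is coinitial in $P(K)$, since otherwise its upward closure would be such a cone. Also, $P(K)$ has no greatest element $u$. For then $\up u=T$ and $K$ would be a branch at the root, giving $|\cO|=1$.

\medskip\noindent\textbf{Claim.} For every $u\in P(K)$, the set $G_{\{u\}}K$ contains a $G$-translate of each finite subset of $\cO$.

\medskip
By Lemma~\ref{lem:shift}, a given finite subset lies in $G_{\{u'\}}K$ for all sufficiently small $u'\in P(K)$. Choose such a node of the form $u'=gu$ with $g\in G_{(K)}$, and translate by $g^{-1}$. This proves the claim, for $K$ and therefore for each member of $\cO$.

\medskip
In the orbit closure of a given colouring, choose a colouring that uses as few colours as possible. Call one of its colours blue. For $L\in\cO$ and $u\in P(L)$, the set $G_{\{u\}}L$ has a blue member. Otherwise the claim and compactness would give a colouring with fewer colours.

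Let $K_1,\dots,K_m\in\cO$, with none contained in a later one, and suppose that $K_1,\dots,K_{j-1}$ are blue. As $P(K_j)$ has no greatest element, there is $u\in P(K_j)$ such that each earlier $K_i$ contains $\up u$ or is disjoint from it. Some element of $G_{\{u\}}$ maps $K_j$ to a blue cone. Its restriction to $\up u$ does the same and stabilizes $K_1,\dots,K_{j-1}$. By induction on $j$, every finite subset of $\cO$ has a blue translate. So the constant blue colouring lies in the orbit closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Since $G$ preserves a linear order, the orbit of a tuple is isomorphic, as a $G$-set, to the orbit of the subtree it generates. We show that the orbit $\Omega$ of a subtree $S$ is Ramsey by induction on $|S|$, simultaneously for all $T$. The empty case is trivial.

Map each $S'\in\Omega$ to the cone $\up(\min S')$. The image is Ramsey by Proposition~\ref{prop:cones}. Let $r=\min S$. The fibre over $\up r$ is the product, over the branches $B$ at $r$, of the $\Aut(B)$-orbits of the smaller subtrees $S\cap B$. By induction and the product Ramsey theorem, it is Ramsey for $G[\up r]$. Lemma~\ref{lem:fusion} completes the proof.
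\end{proof}

\section{Endomorphism monoids of reducts}\label{sec:monoids}

\subsection{Proof of the main result}
We use the following theorem of Mottet and Pinsker. Its last sentence records their construction of $\Lambda'$ from a \emph{range-rigid} function.

\begin{theorem}[{\cite[Section 3]{MP}}]\label{thm:MP}
Let $\Lambda$ be homogeneous and $\omega$-categorical, with $\Aut(\Lambda)$ extremely amenable, and let $\Delta$ be a reduct of $\Lambda$. Then the model-complete core of $\Delta$ is a reduct of a substructure $\Lambda'$ of $\Lambda$ with the same three properties. Moreover, $\Lambda'$ has the same age as the range of a function $g\colon\Lambda\to\Lambda$ that maps into itself every $\Aut(\Lambda)$-orbit containing a tuple from that range.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:binary}, we may assume that $\Gamma$ is defined on a subset $X$ of an $\omega$-categorical binary tree $T$. By Theorem~\ref{thm:ramsey}, $G=\Aut(T)$ is an extremely amenable tree group.

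(1) The map $H\mapsto H\times\Sym(T\setminus X)$ is an injection from the closed groups containing $\Aut(\Gamma)$ to the closed groups containing $G$. Apply Theorem~\ref{thm:groups}.

(2) Let $\Lambda$ be the structure on $T$ whose relations are the $G$-orbits of quadruples. By Lemma~\ref{lem:cells}(3), it is homogeneous with automorphism group $G$. Adding the nodes of $T\setminus X$ as isolated points turns a reduct of $\Gamma$ into a homomorphically equivalent reduct of $\Lambda$. Let $\Lambda'$ and $g$ be given by Theorem~\ref{thm:MP} for this reduct.

Consider a finite subset of $\Lambda$ all of whose quadruples lie in orbits represented in $\Lambda'$. The function $g$ is an embedding on this subset, so the subset embeds into $\Lambda'$. Hence the age of $\Lambda'$ is determined by a set of orbits of quadruples. Only finitely many $\Lambda'$ therefore occur, up to isomorphism.

Fix one of them, with domain $X'$, and let $T'=\{x\wedge y:x,y\in X'\}$. This is a binary tree. Each automorphism of $\Lambda'$ agrees on every finite set with an element of $G$, so it extends to $T'$ by acting on meets. In this way $\Aut(\Lambda')$ is topologically isomorphic to the group $G'$ of those permutations of $T'$ that preserve $X'$ and agree on every finite set with an element of $G$.

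The group $G'$ is closed, oligomorphic, and extremely amenable. It is a tree group. Indeed, if $\alpha\in G'$ fixes $u$, then on any finite set $\alpha$ agrees with an element of $G_{\{u\}}$, which can be restricted within $G$ to a branch at $u$. As in (1), Theorem~\ref{thm:groups} shows that $\Aut(\Lambda')$ has finitely many closed supergroups. The endomorphism monoid of a model-complete core is the closure of its automorphism group. So the model-complete cores that are reducts of $\Lambda'$ have only finitely many endomorphism monoids.
\end{proof}

Corollary~\ref{cor:main} now follows from Proposition~\ref{prop:examples}.

\subsection{Finer notions of interdefinability}
We use the notation of~\cite{BJP}: for finite non-empty $P,P'\subseteq\mL$, we write $P|P'$ if their youngest common ancestors are incomparable. The \emph{shape} of a finite subset of $\mL$ is its isomorphism type in $(\mL;C)$. Every endomorphism of $(\mL;C)$ is an embedding~\cite{BJP}.

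\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
There are two shapes with seven leaves in which the root separates three leaves from the other four. Call them $\alpha$ and $\beta$. Let $M$ be the set of injections $f\colon\mL\to\mL$ such that
\begin{itemize}
\item no subset of $f(\mL)$ has shape $\beta$, and
\item every set whose image has shape $\alpha$ has shape $\beta$.
\end{itemize}
The image of a composite of two members of $M$ contains neither shape.

For $n\ge2$, an \emph{$n$-cycle} of $f$ consists of a set $P$ with $f(P)$ of shape $\alpha$, together with $2n$ distinct points $a_i,b_i$, indexed modulo $n$, such that for all $i$
\[
a_ib_i|P\qquad\text{and}\qquad f(b_i)f(a_{i+1})|f(P).
\]
For $I\subseteq\{2,3,\dots\}$, let $M_I$ consist of $\End(\mL;C)$ and those $f\in M$ that have no $n$-cycle with $n\notin I$. This is a union of two closed sets. Composition with an embedding on either side preserves membership in $M$ and creates no cycle of a new length. A composite of two members of $M$ lies in $M$ and has no cycles. Hence $M_I$ is a closed monoid of injections containing $\Aut(\mL;C)$.

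It remains to find, for each $n\ge2$, a function $f_n\in M$ with an $n$-cycle and no cycle of another length. Then $f_n\in M_I$ if and only if $n\in I$, so the monoids $M_I$ are distinct.

Choose $P$ of shape $\beta$ and distinct points $a_1,b_1,\dots,a_n,b_n$ with
\[
a_ib_i\,|\,P\cup\{a_j,b_j:j<i\}\qquad\text{for all }i\le n.
\]
Choose $P'$ of shape $\alpha$ and sets $B_1,B_2,\dots$ with $B_j\,|\,P'\cup B_1\cup\dots\cup B_{j-1}$, where $|B_j|=2$ for $j\le n$ and $|B_j|=1$ for $j>n$. Let $f_n$ map $P$ onto $P'$, each $\{b_i,a_{i+1}\}$ onto $B_i$, and the remaining points bijectively onto $\bigcup_{j>n}B_j$.

A seven-element subset of the image other than $P'$ meets some $B_j$. Taking the largest such $j$ shows that its root separates at most two leaves from the others. So $P'$ is the only subset of the image of shape $\alpha$ or $\beta$, and $f_n\in M$.

Every cycle of $f_n$ uses the set $P$. For distinct $x,y$, the relation $f_n(x)f_n(y)|P'$ holds exactly for the pairs $\{b_i,a_{i+1}\}$. Among the $2n$ chosen points, $xy|P$ holds exactly for the pairs $\{a_i,b_i\}$. These two matchings together form a single cycle on $2n$ points. Thus $f_n$ has an $m$-cycle exactly when $m=n$.
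\end{proof}

\begin{example}\label{ex:existential}
Let $E$ be an equivalence relation on a countable set $X$ with infinitely many infinite classes, infinitely many singleton classes, and no others. The formula
\[
(y=z\ne x)\ \vee\ (E(y,z)\wedge\neg E(x,y))
\]
defines an $\omega$-categorical C-relation $C(x,yz)$ that is interdefinable with $E$. Let $R_n$ consist of the $n$-tuples of distinct equivalent points, and let $\Gamma_n=(X;R_n,X^n\setminus R_n)$.

For $2\le m<n$, take an injection that sends $m$ singleton classes into one infinite class and preserves $E$ and its negation on all other pairs. It is a self-embedding of $\Gamma_n$ that does not preserve $X^m\setminus R_m$. So the reducts $\Gamma_2,\Gamma_3,\dots$ are pairwise not existentially interdefinable.
\end{example}

\section{Concluding remarks}
Theorem~\ref{thm:main} does not settle Thomas' conjecture in general. Two intermediate cases also remain outside its scope. The first is that of structures interpretable in an $\omega$-categorical tree in dimension greater than one. There the stabilizer of a subtree does not split as a product over disjoint subsets of the domain, so the proof of the Splitting Lemma does not apply. The second is that of $\omega$-categorical monadically NIP structures, studied in~\cite{BL}. We do not know whether all of them are tree-like. If they are, then both parts of Theorem~\ref{thm:main} hold for that class.

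\end{document}
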